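\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,booktabs,hyperref}
\usepackage[margin=2.5cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\odd}{\mathrm{odd}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title{A proof of Sun's conjecture on sums of $(-2)^{\Omega(n)}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $W(x)=\sum_{n\le x}(-2)^{\Omega(n)}$, where $\Omega(n)$ counts the prime factors of $n$ with multiplicity. Z.-W. Sun conjectured that $|W(x)|<x$ for all $x\ge 3078$. This had been verified up to $2.5\cdot 10^{14}$; beyond that point, the known bound was $|W(x)|<2260\,x$.

We prove the conjecture unconditionally. It is a corollary of our main result, which says that doubling $x$ does little more than reverse the sign of $W(x)/x$: for all $y>0$ and all integers $k\ge 0$,
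\[
\left|\frac{W(2^ky)}{2^ky}-(-1)^k\frac{W(y)}{y}\right|\le \frac{64.4}{y^{1/4}}+0.0012 .
\]

The proof reduces matters to sums of $\mu*\mu$. For moderate $x$, we estimate them by the hyperbola method, using bounds on the Mertens function due to Hurst and to Chirre and Helfgott. For large $x$, we use a band-limited smoothing and a contour shift that involves $\zeta(s)$ only up to a finite height.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Basic problem}
Write $\Omega(n)$ for the number of prime factors of $n$, counted with multiplicity, and let
\[
W(x)=\sum_{n\le x}(-2)^{\Omega(n)}.
\]
The absolute values of the terms add up to about a constant times $x\log^2x$ \cite{Gro}. On the other hand, $W$ jumps by $\pm x$ whenever $x$ is a power of $2$, so $|W(x)|$ is at least $x/2$ for arbitrarily large $x$. Sun \cite[Conj.~1.1]{Sun} conjectured that
\begin{equation}\label{eq:sun}
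|W(x)|<x\qquad\text{for all } x\ge 3078 .
\end{equation}
The conjecture appears in the problem list \cite[Problem 16]{HKMN}, together with the more general question of determining
\[
s_W=\limsup_{x\to\infty}\frac{|W(x)|}{x}.
\]

\subsection{Doubling}
Inequality \eqref{eq:sun} resembles the conjectures of Mertens and P\'olya, which were supported by computation and turned out to be false \cite{OtR,Has}. There is, however, a structural difference. We have
\[
\sum_n \frac{(-2)^{\Omega(n)}}{n^s}=\prod_p\frac{1}{1+2p^{-s}}\qquad(\Re s>1).
\]
The odd primes give a product that behaves like $1/\zeta(s)^2$. The prime $2$ gives simple poles at $1+(2m+1)\pi i/\log 2$, $m\in\mathbb Z$, and these lie to the right of all zeros of $\zeta(s)$. Thus $W(x)/x$ should be close to a function that changes sign when $x$ is doubled.

A computation over a single interval $[y,2y]$ should then control $W(x)/x$ for all larger $x$. The difficulty is that each doubling introduces an error, there are infinitely many doublings, and the existing computation leaves room for a total error of only $0.021$.

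\subsection{Results}
Our main result bounds the total error.

\begin{theorem}\label{thm:main}
For every real $y>0$ and every integer $k\ge0$,
\[
\left|\frac{W(2^ky)}{2^ky}-(-1)^k\frac{W(y)}{y}\right|\le \frac{64.4}{y^{1/4}}+0.0012 .
\]
\end{theorem}

Together with the computation of Mossinghoff and Trudgian \cite{MT21}, this proves \eqref{eq:sun}.

\begin{corollary}\label{cor:sun}
We have $|W(x)|<x$ for all $x\ge 3078$. Moreover, $|W(x)|<0.9995\,x$ for all $x\ge 1.25\cdot10^{14}$.
\end{corollary}

It also shows how well one dyadic interval determines $s_W$.

\begin{corollary}\label{cor:limsup}
For every $y>0$,
\[
\left|s_W-\sup_{y\le x\le 2y}\frac{|W(x)|}{x}\right|\le \frac{64.4}{y^{1/4}}+0.0012 .
\]
In particular, $s_W\le 0.9995$.
\end{corollary}

The proofs rest on five results from the literature, stated in \S\ref{subs:inputs}. No new machine computation is needed.

\subsection{Context and methods}

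\subsubsection{Existing results}
Mossinghoff and Trudgian \cite{MT21} verified \eqref{eq:sun} for $x\le 2.5\cdot10^{14}$. Johnston, Leong and Tudzi \cite{JLT} proved that $W(x)=O(x)$, with
\[
|W(x)|<2260\,x\qquad(x\ge1),
\]
and hence that $1/2\le s_W\le 2260$. This is the best previous bound that we know of; its authors remark that the constant $1$ appears to be out of reach of their method. Manna \cite{Man} has since given explicit estimates for the sum with weight $\log(x/n)$.

We take our starting point from \cite{JLT}: separate the odd integers, as Grosswald \cite{Gro} did for $2^{\Omega(n)}$; compare their contribution with $\mu*\mu$; and use the hyperbola method and the data of \cite{MT21}.

\subsubsection{Strategy}
Let $U(x)$ be the contribution of the odd integers to $W(x)$. The error made in one doubling is $U(2x)/2x$, and these errors are added with alternating signs. If we took absolute values at this stage, our estimates would give a total of $0.075$, which is too large. Instead, we correct $W(x)/x$ by a combination of two values of $U$, chosen so that the error in one doubling becomes a multiple of a second difference of $U$. That difference restores the Euler factor of $1/\zeta(s)^2$ at $2$, and so it can be bounded directly in terms of the Mertens function $M(x)=\sum_{n\le x}\mu(n)$.

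We must then bound $B(x)=\sum_{n\le x}(\mu*\mu)(n)$. Up to $e^{1500}$, the hyperbola method suffices, thanks to the bounds on $M(x)$ of Hurst \cite{Hur} and of Chirre and Helfgott \cite{CH}. Those bounds do not give $B(x)=o(x)$, so we need something else for the remaining doublings.

For $x\ge e^{1500}$, we smooth $B(x)/x$ with a kernel whose Fourier transform is supported on $[-T,T]$ and agrees there with an entire function. We can then shift a contour without any information on $\zeta(s)$ above height $T+1$. This way of combining band-limited weights with contour shifts is developed in \cite{CH} for bounded sequences; a related step occurs in work of Ramana and Ramar\'e \cite{RR}. The sequence $\mu*\mu$ is unbounded, and we need no residues and no optimal weight, so we prove the version we use from scratch.

A zero-free half-plane for $\zeta(s)$ \cite{OAI}, and then the Riemann hypothesis itself \cite{Alp}, have recently been announced. We use neither.

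\subsection{Structure of the paper}
Section \ref{sec:reduce} contains the identities that lead from $W$ to $B$. We apply the hyperbola method in \S\ref{sec:hyp} and treat large $x$ in \S\ref{sec:contour}. The results are proved in \S\ref{sec:concl} and discussed in \S\ref{sec:final}. The appendices bound an Euler product and $1/\zeta(s)$.

\subsection{Notation}
Sums run over positive integers unless we say otherwise, $p$ denotes a prime, and $*$ is Dirichlet convolution. We write $\one_P$ for $1$ if $P$ holds and for $0$ otherwise. A subscript ``odd'' restricts a summatory function to odd $n$; thus $U=W_\odd$. Summatory functions vanish on $(0,1)$. Throughout,
\[
c=0.5706,\qquad c_1=(2+\sqrt2)\,c=1.9481\ldots,\qquad H=3\cdot10^{12}.
\]

\section{From $W(x)$ to sums of $\mu*\mu$}\label{sec:reduce}

\subsection{A convolution}
Define a multiplicative function $f$, supported on the odd integers, by
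\begin{equation}\label{eq:deff}
\sum_a\frac{f(a)}{a^s}=\prod_{p>2}\frac{1}{1-3p^{-2s}+2p^{-3s}} ,
\end{equation}
and let $F_\sigma=\sum_a|f(a)|a^{-\sigma}$. We show in Appendix \ref{app:euler} that
\begin{equation}\label{eq:F}
F_{3/4}\le 12.2,\qquad F_1\le 2.32 .
\end{equation}
Let
\[
V(x)=U(x)-2U(x/2)+U(x/4).
\]

\begin{lemma}\label{lem:conv}
For $x>0$,
\[
U(x)=\sum_a f(a)B_\odd(x/a),\qquad V(x)=\sum_a f(a)B(x/a).
\]
\end{lemma}

\begin{proof}
Since $(1+2z)(1-z)^2=1-3z^2+2z^3$, the product $\prod_{p>2}(1+2p^{-s})^{-1}$ equals \eqref{eq:deff} times $\prod_{p>2}(1-p^{-s})^2$. This gives the first identity. Multiplying by $(1-2^{-s})^2$ gives the second.
\end{proof}

\subsection{The doubling identity}
Our correction term is
\begin{equation}\label{eq:defr}
r(x)=\frac{2U(2x)+U(x)}{9x}=\frac49\cdot\frac{U(2x)}{2x}+\frac19\cdot\frac{U(x)}{x}.
\end{equation}

\begin{lemma}\label{lem:double}
For $y>0$ and integers $k\ge0$,
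\[
\frac{W(2^ky)}{2^ky}-(-1)^k\frac{W(y)}{y}
=r(2^ky)-(-1)^kr(y)+\frac49\sum_{l=2}^{k+1}(-1)^{k+l}\,\frac{V(2^ly)}{2^ly}.
\]
\end{lemma}

\begin{proof}
Separating odd and even $n$, we get $W(2x)=U(2x)-2W(x)$. Hence $w(x)=W(x)/x-r(x)$ satisfies
\begin{align*}
w(2x)+w(x)&=\frac{U(2x)}{2x}-\frac{2U(4x)+U(2x)}{18x}-\frac{2U(2x)+U(x)}{9x}\\
&=-\frac{U(4x)-2U(2x)+U(x)}{9x}=-\frac49\cdot\frac{V(4x)}{4x}.
\end{align*}
The statement follows by induction on $k$.
\end{proof}

\section{Sums of $\mu*\mu$ by the hyperbola method}\label{sec:hyp}

\subsection{Computational inputs}\label{subs:inputs}
Here are all the explicit results that we quote. The last one is used only to deduce the corollaries.

\begin{enumerate}
\item[(I1)] For $33\le t\le10^{16}$, we have $|M(t)|\le0.570591\sqrt t$. (Hurst \cite{Hur}; see \cite[\S6.4]{CH} for this formulation.)
\item[(I2)] For $t\ge1$, we have $|M(t)|\le \frac{3}{\pi\cdot10^{10}}\,t+11.39\sqrt t$. (Chirre and Helfgott \cite[Cor.~1.3]{CH}, using computations by Platt.)
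\item[(I3)] Every non-trivial zero $\rho$ of $\zeta(s)$ with $|\Im\rho|\le 3\,000\,175\,332\,800$ has real part $1/2$. (Platt and Trudgian \cite{PT}.)
\item[(I4)] If $|t|\ge2$ and $\sigma>1-1/(5.573412\log|t|)$, then $\zeta(\sigma+it)\ne0$. (Mossinghoff and Trudgian \cite{MT15}.)
\item[(I5)] We have $|W(x)|<x$ for $3078\le x\le2.5\cdot10^{14}$, and $|W(x)|<0.979\,x$ for $1.25\cdot10^{14}\le x\le2.5\cdot10^{14}$. (Mossinghoff and Trudgian \cite[\S5]{MT21}; see \cite[Lemma 3.2]{JLT} for this formulation.)
\end{enumerate}

\subsection{Auxiliary lemmas}
Small arguments matter to us, since $f$ gives them considerable weight in Lemma \ref{lem:conv}. We therefore keep track of lower-order terms. Let
\[
E(t)=\left(11\sqrt t+10^{-10}t\right)\one_{t>10^{16}},\qquad M^\flat(t)=M(t)+\one_{t<33}.
\]

\begin{lemma}\label{lem:M}
We have
\begin{alignat}{2}
|M^\flat(t)|&\le c\sqrt t+E(t)&\qquad&\text{for } t\ge9,\label{eq:Mflat}\\
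|M_\odd(t)|&\le c_1\sqrt t-3+3.5\,E(t)&&\text{for } t\ge3.\label{eq:Modd}
\end{alignat}
Moreover, for $0<x\le10^{32}$,
\begin{equation}\label{eq:Esum}
\sum_nE(x/n)\le 2.24\cdot10^{-7}\,x\cdot\one_{x>10^{16}} .
\end{equation}
\end{lemma}

\begin{proof}
For $t\ge33$, \eqref{eq:Mflat} follows from (I1) and (I2). On $[9,33)$, the function $|M(t)+1|$ takes the values $0,1,2,3$, and it first equals $1,2,3$ at $t=9,13,31$, respectively. At those points, $c\sqrt t$ exceeds $1.7$, $2.05$ and $3.1$.

On $[3,33)$, the function $|M_\odd(t)|$ takes the values $0,1,\dots,7$, and it takes them for the first time at
\[
t=3,\ 5,\ 7,\ 11,\ 13,\ 19,\ 29,\ 31 .
\]
At those points, $c_1\sqrt t-3$ exceeds $0.3$, $1.3$, $2.1$, $3.4$, $4.02$, $5.4$, $7.4$ and $7.8$, respectively. So \eqref{eq:Modd} holds for $t<33$. For $t\ge33$, choose $I$ with $t/2^I\in[16.5,33)$. Since $M(t)=M_\odd(t)-M_\odd(t/2)$,
\[
M_\odd(t)=\sum_{i=0}^{I-1}M(t/2^i)+M_\odd(t/2^I).
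\]
We apply \eqref{eq:Mflat} to the sum and the case already proved to the last term. This gives \eqref{eq:Modd}, because
\[
c\sum_{i=0}^{I-1}2^{-i/2}+c_12^{-I/2}=c_1,\qquad \sum_{i\ge0}E(t/2^i)\le(2+\sqrt2)E(t).
\]

In \eqref{eq:Esum}, only $n<N=x/10^{16}$ contribute. If $1<N\le 10^{16}$, the sum is at most
\[
22\sqrt{xN}+10^{-10}x(1+\log N)\le(22\cdot10^{-8}+38\cdot10^{-10})\,x .\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:S}
We have
\begin{alignat}{2}
\sum_{\substack{n\le z\\ n\text{ odd}}}\frac1{\sqrt n}&\le\sqrt z+\frac1{2\sqrt z}-(\sqrt2-1)&\qquad&\text{for } z\ge1,\label{eq:Sodd}\\
\sum_{n\le z}\frac{\mu^2(n)}{\sqrt n}&\le\frac32\sqrt z-0.707&&\text{for } z\ge9.\label{eq:Ssq}
\end{alignat}
\end{lemma}

\begin{proof}
By convexity, the first sum is at most $1+\frac12\int_2^{z+1}t^{-1/2}dt=\sqrt{z+1}-(\sqrt2-1)$. This gives \eqref{eq:Sodd}. A square-free integer is odd or twice an odd number, and it is not $9$. Applying \eqref{eq:Sodd} at $z$ and at $z/2$, we see that the second sum is at most
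\[
\frac32\sqrt z+\frac1{\sqrt z}-(\sqrt2-1)\left(1+\frac1{\sqrt2}\right)-\frac13\le\frac32\sqrt z-\frac1{\sqrt2}.\qedhere
\]
\end{proof}

\subsection{Bounds for moderate $x$}
We write $z=\sqrt x$. The hyperbola identity reads
\begin{equation}\label{eq:hyp}
B(x)=2\sum_{n\le z}\mu(n)M(x/n)-M(z)^2 .
\end{equation}
It remains true if we replace $B$, $M$ by $B_\odd$, $M_\odd$ and restrict $n$ to odd values.

\begin{proposition}\label{prop:small}
For $0<x\le10^{32}$,
\begin{align}
|B(x)|&\le3c\,x^{3/4}+4.5\cdot10^{-7}\,x\cdot\one_{x>10^{16}},\label{eq:Bsmall}\\
|B_\odd(x)|&\le2c_1x^{3/4}+1.6\cdot10^{-6}\,x.\label{eq:Boddsmall}
\end{align}
\end{proposition}

\begin{proof}
We first prove \eqref{eq:Bsmall}. The function $\mu*\mu$ is multiplicative, with values $-2,1,0,0,\dots$ at $p,p^2,p^3,p^4,\dots$. Direct evaluation shows that $B(1),\dots,B(4)$ are $1,-1,-3,-2$, that $|B(x)|\le5$ for $x<20$, and that $|B(x)|\le16$ for $x<81$. At $x=1,3,5,20$, the quantity $3c\,x^{3/4}$ exceeds $1.7$, $3.9$, $5.7$ and $16.1$, respectively. This settles the range $x<81$.

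Let $x\ge81$, so that $9\le z\le10^{16}$. By \eqref{eq:hyp},
\[
B(x)=2\sum_{n\le z}\mu(n)M^\flat(x/n)-R,\qquad R=M(z)^2+2\sum_{x/33<n\le z}\mu(n).
\]
If $z\ge33$, the last sum is empty, and $|R|\le c^2z$. If $z<33$, then
\[
R=M^\flat(z)^2-1-2M(x/33).
\]
In that case $|M^\flat(z)^2-1|\le c^2z$, by \eqref{eq:Mflat} and $c^2z>1$. Also, $|M(t)|\le\sqrt t$ for $t<33$ by inspection, so $2|M(x/33)|\le2z/\sqrt{33}$. In either case, $|R|\le0.68z$. By \eqref{eq:Mflat} and \eqref{eq:Ssq},
\[
|B(x)|\le2cz\left(\tfrac32\sqrt z-0.707\right)+0.68z+2\sum_nE(x/n).
\]
As $2c\cdot0.707>0.8$, we obtain \eqref{eq:Bsmall} from \eqref{eq:Esum}.

We turn to \eqref{eq:Boddsmall}. At $x=1,3,5,7$, the function $B_\odd$ equals $1,-1,-3,-5$, so the bound holds for $x<9$. Let $x\ge9$, so that $3\le z\le10^{16}$. The right side of \eqref{eq:Modd} is non-negative for $t\ge 3$, and so we may sum it over all odd $n\le z$, square-free or not. There are at least $(z-1)/2$ such $n$. By \eqref{eq:Modd} and \eqref{eq:Sodd},
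\begin{align*}
|B_\odd(x)|&\le2c_1z\left(\sqrt z+\frac1{2\sqrt z}-(\sqrt2-1)\right)-3(z-1)+(c_1\sqrt z-3)^2+7\sum_nE(x/n)\\
&=2c_1z^{3/2}+\left(c_1^2-2(\sqrt2-1)c_1-3\right)z+\left(12-5c_1\sqrt z\right)+7\sum_nE(x/n).
\end{align*}
The coefficient of $z$ is less than $-0.8$, and $5c_1\sqrt z>16$. We finish by \eqref{eq:Esum}.
\end{proof}

\begin{proposition}\label{prop:medium}
For $x\ge1$,
\begin{align}
|B(x)|&\le57\,x^{3/4}+10^{-10}(3+\log x)\,x,\label{eq:Bmed}\\
|B(x)|&\le(2+10^{-10}\log x)\,x.\label{eq:Bcrude}
\end{align}
\end{proposition}

\begin{proof}
In \eqref{eq:hyp}, bound $M(z)^2$ by $z|M(z)|$ and apply (I2). We get
\[
|B(x)|\le2\left(11.39\sqrt x\cdot2\sqrt z+10^{-10}x(1+\log z)\right)+11.39z^{3/2}+10^{-10}x,
\]
which gives \eqref{eq:Bmed}. The bound \eqref{eq:Bcrude} follows from \eqref{eq:Bsmall} if $x\le10^{32}$ and from \eqref{eq:Bmed} otherwise.
\end{proof}

\section{Smoothing and shifting contours}\label{sec:contour}

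In this section we work with $h(u)=e^{-u}B(e^u)$. It vanishes for $u<0$, and by \eqref{eq:Bcrude},
\begin{equation}\label{eq:hcrude}
|h(u)|\le2+10^{-10}u\qquad(u\ge0).
\end{equation}
For $\Re s>1$,
\begin{equation}\label{eq:laplace}
\int_0^\infty h(u)e^{-(s-1)u}\,du=\frac1{s\,\zeta(s)^2}.
\end{equation}

\subsection{A band-limited smoothing}
Let
\[
K(v)=\frac1{2\pi}\int_{-1}^1\cos^2\left(\frac{\pi\tau}2\right)e^{i\tau v}\,d\tau=\frac{\pi\sin v}{2v(\pi^2-v^2)} .
\]
By Fourier inversion, $\int_{\mathbb R}K=1$. Using $|\sin v|\le|v-\pi|$ on $[0,2\pi]$ and $|\sin v|\le1$ beyond, we find that
\begin{equation}\label{eq:moment}
\int_{\mathbb R}|vK(v)|\,dv\le\pi\left(\int_0^{2\pi}\frac{dv}{v+\pi}+\int_{2\pi}^\infty\frac{dv}{v^2-\pi^2}\right)=\left(\pi+\frac12\right)\log3<4.001 .
\end{equation}
Since $|K|\le1/2\pi$, it follows that $\int_{\mathbb R}|K|\le1+4.001/\pi<3$. For $T>0$, set
\[
h_T(u)=\int_{\mathbb R}h(u-v/T)K(v)\,dv .
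\]

\begin{lemma}\label{lem:smooth}
For $u\ge1500$ and $T>0$,
\[
|h(u)-h_T(u)|\le\frac{4.05\,u}{T}+18e^{-u/2}.
\]
\end{lemma}

\begin{proof}
By \eqref{eq:moment}, it is enough to show that, for all real $v$,
\begin{equation}\label{eq:lip}
|h(u)-h(u-v)|\le1.01\,u|v|+6e^{-u/2}.
\end{equation}
If $|v|>1$, the left side is at most $4+10^{-10}(2u+|v|)\le u|v|$, by \eqref{eq:hcrude}.

Let $|v|\le1$. Write $u_1\le u_2$ for the numbers $u$ and $u-v$ in increasing order, and let $x_j=e^{u_j}$. Then
\[
h(u_2)-h(u_1)=\sum_{x_1<n\le x_2}\frac{(\mu*\mu)(n)}{n}-\int_{u_1}^{u_2}h(t)\,dt .
\]
In a factorization $n=mm'$ with $n\le x_2$, one of the factors is at most $\sqrt{x_2}$. Since $\sum_{a<m'\le b}1/m'\le\log(b/a)+1/a$, the sum over $n$ has absolute value at most
\[
2\sum_{m\le\sqrt{x_2}}\frac1m\left(|v|+\frac m{x_1}\right)\le(2+u_2)|v|+\frac{2\sqrt{x_2}}{x_1}\le(u+3)|v|+6e^{-u/2}.
\]
By \eqref{eq:hcrude}, the integral has absolute value at most $(2+10^{-10}(u+1))|v|$. As $u\ge1500$, \eqref{eq:lip} follows.
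\end{proof}

\subsection{The contour}
For $T\ge H$ and $0<\delta\le1/10$, define
\begin{equation}\label{eq:defG}
G(T,\delta)=\left(T^\delta(\log T+4)\right)^{1.6}\left(\frac{10}\delta\right)^{2.6}.
\end{equation}

\begin{lemma}\label{lem:shift}
Let $T\ge H$ and $0<\delta\le1/10$. Assume that $\zeta(s)\ne0$ whenever $\Re s>1-\delta$ and $|\Im s|\le T+1$. Then, for $u\ge1500$,
\[
|h_T(u)|\le G(T,\delta)^2\left(e^{-\delta u/2}\log T+T^{-3}\right).
\]
\end{lemma}

\begin{proof}
For $\eta>0$, the function $h(t)e^{-\eta t}$ is integrable. By Fubini's theorem and \eqref{eq:laplace},
\[
\int_0^\infty h(t)e^{-\eta t}\,TK(T(u-t))\,dt
=\frac1{2\pi}\int_{-T}^T\cos^2\left(\frac{\pi\tau}{2T}\right)\frac{e^{i\tau u}\,d\tau}{(1+\eta+i\tau)\,\zeta(1+\eta+i\tau)^2}.
\]
Let $\eta\to0^+$. On the left, we use dominated convergence, which applies by \eqref{eq:hcrude} and $K(v)=O(|v|^{-3})$. On the right, we use the continuity of $1/\zeta(s)$ on $\Re s\ge1$. We obtain
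\[
h_T(u)=\frac1{2\pi i}\int_{1-iT}^{1+iT}\cosh^2\left(\frac{\pi(s-1)}{2T}\right)\frac{e^{(s-1)u}}{s\,\zeta(s)^2}\,ds .
\]
The integrand is holomorphic on the rectangle $1-\delta/2\le\Re s\le1$, $|\Im s|\le T$. By Lemma \ref{lem:zeta}, $|1/\zeta(s)|\le G=G(T,\delta)$ there. We replace the path of integration by the other three sides of the rectangle.

On the left side, the factor $\cosh^2$ has absolute value at most $1.001$, and $\Re s\ge0.95$. Hence that side contributes at most
\[
\frac{1.001}{\pi}\left(\frac1{0.95}+\log T\right)G^2e^{-\delta u/2}\le G^2e^{-\delta u/2}\log T .
\]
At $s=1-\xi\pm iT$ with $0\le\xi\le\delta/2$, we have $|s|\ge T$, and the factor $\cosh^2$ has absolute value $\sinh^2(\pi\xi/2T)\le4\xi^2/T^2$. The two horizontal sides thus contribute at most
\[
\frac{4G^2}{\pi T^3}\int_0^\infty\xi^2e^{-u\xi}\,d\xi=\frac{8G^2}{\pi T^3u^3}\le\frac{G^2}{T^3}.\qedhere
\]
\end{proof}

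\subsection{Bounds for large $x$}

\begin{proposition}\label{prop:large}
Let $u_0=25000$. For $u=\log x\ge1500$,
\[
\frac{|B(x)|}{x}\le\frac{4.1\,u}{H}\,\min\left(1,\left(\frac{u_0}{u}\right)^6\right).
\]
\end{proposition}

\begin{proof}
Let $T=H\max(1,(u/u_0)^6)$. By Lemmas \ref{lem:smooth} and \ref{lem:shift}, it is enough to find an admissible $\delta$ for which
\begin{equation}\label{eq:goal}
18e^{-u/2}+G(T,\delta)^2\left(e^{-\delta u/2}\log T+T^{-3}\right)\le\frac{0.05\,u}{T}.
\end{equation}
We note that $28.72<\log H<28.73$.

\smallskip\noindent{\bf Case $1500\le u\le u_0$.} Here $T=H$, and $\delta=1/10$ is admissible by (I3). From \eqref{eq:defG},
\[
\log G(H,\delta)\le1.6\cdot6.362+2.6\cdot4.606<22.2 .
\]
So the left side of \eqref{eq:goal} is at most
\[
18e^{-750}+e^{44.4-75+3.4}+e^{44.4-86.1}<2\cdot10^{-12},
\]
while the right side is at least $2.5\cdot10^{-11}$.

\smallskip\noindent{\bf Case $u=\lambda u_0$, $\lambda>1$.} Here $T=H\lambda^6$, and
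\[
L:=\log T\le28.73\,(1+0.21\log\lambda)\le28.73\,\lambda^{0.21}.
\]
By (I3) and (I4), $\delta=1/(5.6L)$ is admissible. We have $T^\delta(L+4)\le1.37L$ and $10/\delta=56L$. Hence $G=G(T,\delta)\le e^{11}L^{4.2}$, and
\[
G^2\le G^2L\le e^{22}L^{9.4}\le e^{53.6}\lambda^2 .
\]
On the other hand,
\[
\frac{\delta u}2=\frac{u}{11.2L}\ge77.6\,\lambda^{0.79}\ge77.6+61\log\lambda .
\]
So the left side of \eqref{eq:goal} is at most
\[
18e^{-12500\lambda}+e^{-24}\lambda^{-59}+e^{53.6-86.1}\lambda^{-16}<4\cdot10^{-11}\lambda^{-5},
\]
while the right side exceeds $4\cdot10^{-10}\lambda^{-5}$.
\end{proof}

\section{Conclusion}\label{sec:concl}

\subsection{Summing over all scales}
We collect our bounds by defining
\[
\Delta(x)=\begin{cases}
0&\text{if } 0<x\le10^{16},\\[2pt]
4.5\cdot10^{-7}&\text{if } 10^{16}<x\le10^{32},\\[2pt]
57x^{-1/4}+10^{-10}(3+\log x)&\text{if } 10^{32}<x\le e^{1500},\\[2pt]
\dfrac{4.1\log x}{H}\min\left(1,\left(\dfrac{u_0}{\log x}\right)^6\right)&\text{if } x>e^{1500}.
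\end{cases}
\]

\begin{proposition}\label{prop:all}
For all $x>0$,
\begin{equation}\label{eq:all}
\frac{|B(x)|}{x}\le\frac{3c}{x^{1/4}}+\Delta(x),\qquad
\frac{|B_\odd(x)|}{x}\le\frac{2c_1}{x^{1/4}}+4\cdot10^{-6},
\end{equation}
and
\begin{equation}\label{eq:dyadic}
\sum_{l\in\mathbb Z}\Delta(2^lx)\le1.12\cdot10^{-3}.
\end{equation}
\end{proposition}

\begin{proof}
The first bound in \eqref{eq:all} is contained in Propositions \ref{prop:small}, \ref{prop:medium} and \ref{prop:large}. For $x\le10^{32}$, the second is \eqref{eq:Boddsmall}. For $x>10^{32}$, we divide $1/\zeta(s)^2$ by $(1-2^{-s})^2$ to get
\[
B_\odd(x)=\sum_{i\ge0}(i+1)B(x/2^i).
\]
Since $\Delta\le7.3\cdot10^{-7}$ everywhere, it follows that
\[
\frac{|B_\odd(x)|}{x}\le\frac{3c\,x^{-1/4}}{(1-2^{-3/4})^2}+4\cdot7.3\cdot10^{-7}<4\cdot10^{-6}.
\]

To prove \eqref{eq:dyadic}, note that the numbers $\log(2^lx)$ form an arithmetic progression with difference $\log2$. If $\phi\ge0$ is first non-decreasing and then non-increasing, its sum over such a progression is at most $\max\phi+(\log2)^{-1}\int\phi$. At most $54$ of the points $2^lx$ lie in $(10^{16},10^{32}]$. The three non-zero ranges in the definition of $\Delta$ therefore contribute at most
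\begin{align*}
54\cdot4.5\cdot10^{-7}&=0.243\cdot10^{-4},\\
\frac{57\cdot10^{-8}}{1-2^{-1/4}}+10^{-10}\left(1503+\frac{1503^2}{2\log2}\right)&<1.67\cdot10^{-4},\\
\frac{4.1}{H}\left(u_0+\frac{3u_0^2}{4\log2}\right)&<9.25\cdot10^{-4},
\end{align*}
respectively. The total is less than $1.12\cdot10^{-3}$.
\end{proof}

\subsection{The main results}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Lemma \ref{lem:conv} and \eqref{eq:all},
\[
\frac{|U(x)|}{x}\le\frac{2c_1F_{3/4}}{x^{1/4}}+4\cdot10^{-6}F_1,\qquad
\frac{|V(x)|}{x}\le\frac{3c\,F_{3/4}}{x^{1/4}}+\sum_a\frac{|f(a)|}{a}\Delta\left(\frac xa\right).
\]
Let $q=2^{-1/4}$. We have
\[
2c_1\left(\frac49q+\frac19\right)<1.890,\qquad \frac49\cdot3c\cdot\frac{q^2}{1-q}<3.382 .
\]
Hence, by \eqref{eq:defr},
\[
|r(y)|+|r(2^ky)|\le1.890\,(1+q^k)\frac{F_{3/4}}{y^{1/4}}+4.6\cdot10^{-6}F_1 .
\]
Applying \eqref{eq:dyadic} at $y/a$ for each $a$, we also get
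\[
\frac49\sum_{l=2}^{k+1}\frac{|V(2^ly)|}{2^ly}\le3.382\,(1-q^k)\frac{F_{3/4}}{y^{1/4}}+4.98\cdot10^{-4}F_1 .
\]
Now $1.890(1+q^k)+3.382(1-q^k)\le5.272$. By Lemma \ref{lem:double} and \eqref{eq:F}, the quantity to be estimated is at most
\[
\frac{5.272\cdot12.2}{y^{1/4}}+5.03\cdot10^{-4}\cdot2.32<\frac{64.4}{y^{1/4}}+0.0012 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:sun}]
For $3078\le x\le2.5\cdot10^{14}$, the inequality $|W(x)|<x$ is part of (I5). Any $x\ge1.25\cdot10^{14}$ can be written as $2^ky$ with $k\ge0$ and $1.25\cdot10^{14}\le y\le2.5\cdot10^{14}$. Then $y^{1/4}>3343$. By Theorem \ref{thm:main} and (I5),
\[
\frac{|W(x)|}{x}<0.979+\frac{64.4}{3343}+0.0012<0.9995 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:limsup}]
Every $x\ge y$ has the form $2^ky'$ with $k\ge0$ and $y'\in[y,2y]$. Applying Theorem \ref{thm:main} to $y'$ gives the upper bound on $s_W$. For the lower bound, we fix $y'\in[y,2y]$, let $k\to\infty$, and then take the supremum over $y'$. The last statement follows from Corollary \ref{cor:sun}.
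\end{proof}

\section{Final remarks}\label{sec:final}

\subsection{Where the margin goes}
Of the $0.021$ that (I5) allows us, $0.0193$ is spent on the terms of size $x^{3/4}$ from the hyperbola method. It is the first few dozen doublings that account for nearly all of this amount. Everything else costs $0.0012$.

Section \ref{sec:contour} is needed well before a classical zero-free region becomes useful. Had we kept \eqref{eq:Bmed} up to $\log x=u_0$, the sum in \eqref{eq:dyadic} would have been about $0.045$. The smoothing lets us use the full height $H$ in (I3), at a cost of only $4.1(\log x)/H$ per doubling.

\subsection{The limit superior}
We have not determined $s_W$. Corollary \ref{cor:limsup} places it within $0.0205$ of the maximum of $|W(x)|/x$ on the last dyadic interval covered by \cite{MT21}. A computation of $W$ on a later dyadic interval would narrow this range, with no change to our argument.

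\subsection{Other bases}
Johnston, Leong and Tudzi \cite{JLT} conjecture that, for every real $a\ge2$,
\[
\Bigl|\sum_{n\le x}(-a)^{\Omega(n)}\Bigr|<x^{\log a/\log2}
\]
for all large $x$, and they prove this for $a=3$. Corollary \ref{cor:sun} is the endpoint case $a=2$. It is the only case in which the poles coming from the prime $2$ lie on the line $\Re s=1$ rather than to its right. We do not address the remaining values of $a$.

\appendix

\section{Bounds on an Euler product}\label{app:euler}

\begin{lemma}
We have $F_{3/4}\le12.2$ and $F_1\le2.32$.
\end{lemma}

\begin{proof}
Replacing $z$ by $-z$ in $1/(1-3z^2+2z^3)$, we obtain a power series with non-negative coefficients. Hence, for odd $p$ and $0\le z<1/2$,
\[
\sum_{j\ge0}|f(p^j)|z^j=\frac1{1-3z^2-2z^3}=\frac{P(z)}{(1-z^2)^3},\qquad P(z)=1+z^3\,\frac{2-z}{1-2z}.
\]
For $\sigma\ge3/4$, it follows that
\[
F_\sigma=\left((1-4^{-\sigma})\zeta(2\sigma)\right)^3\prod_{p>2}P(p^{-\sigma}).
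\]
The primes $p\ge11$ lie in the progressions $11+6j$ and $13+6j$, $j\ge0$. By convexity,
\[
\sum_{p\ge11}p^{-3\sigma}\le\frac{8^{1-3\sigma}+10^{1-3\sigma}}{6(3\sigma-1)}.
\]
This is less than $0.01741$ for $\sigma=3/4$ and less than $0.00214$ for $\sigma=1$. For $0\le z\le11^{-\sigma}$, the ratio $(2-z)/(1-2z)$ is at most $2.75$ and $2.34$, respectively. We use $1+t\le e^t$ for $p\ge11$ and evaluate the other factors directly, with $\zeta(3/2)=2.61237\ldots$. This gives the following upper bounds.
\begin{center}
\begin{tabular}{@{}cccccc@{}}
\toprule
$\sigma$&$((1-4^{-\sigma})\zeta(2\sigma))^3$&$P(3^{-\sigma})$&$P(5^{-\sigma})$&$P(7^{-\sigma})$&$\prod_{p\ge11}P(p^{-\sigma})$\\
\midrule
$3/4$&$4.817$&$2.076$&$1.114$&$1.042$&$1.050$\\
$1$&$1.878$&$1.186$&$1.024$&$1.008$&$1.006$\\
\bottomrule
\end{tabular}
\end{center}
The products of the entries in the two rows are less than $12.19$ and $2.313$, respectively.
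\end{proof}

\section{An explicit bound on $1/\zeta(s)$}\label{app:zeta}

The following is an explicit form of a standard argument. We make no attempt to optimize it.

\begin{lemma}\label{lem:zeta}
Let $T\ge H$ and $0<\delta\le1/10$. Assume that $\zeta(s)\ne0$ whenever $\Re s>1-\delta$ and $|\Im s|\le T+1$. Then, with $G$ as in \eqref{eq:defG},
\[
\left|\frac1{\zeta(\sigma+it)}\right|\le G(T,\delta)\qquad\text{for } 1-\frac\delta2\le\sigma\le1,\quad |t|\le T .
\]
\end{lemma}

\begin{proof}
Let $Z(s)=(1-1/s)\zeta(s)$. This function is holomorphic for $\Re s>0$, with $Z(1)=1$. Since $|1-1/s|\le1$ for $\Re s\ge1/2$, it is enough to bound $1/|Z|$. For $\Re s>0$ and every positive integer $N$,
\begin{equation}\label{eq:EM}
\zeta(s)=\sum_{n\le N}n^{-s}+\frac{N^{1-s}}{s-1}-s\int_N^\infty\frac{\{y\}}{y^{s+1}}\,dy .
\end{equation}
Take $N=\lfloor T\rfloor$. For $1-\delta\le\Re s\le3$ and $|\Im s|\le T+1$, we get
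\[
|Z(s)|\le N^\delta\left(1+\log N+\frac1{0.9}+\frac{T+4}{0.9N}\right)<C:=T^\delta(\log T+4).
\]

Fix $t$ with $|t|\le T$, and let $s_0=1+\delta/4+it$. We claim that $|Z(s_0)|\ge\delta/10$. If $|t|\le1/2$, then \eqref{eq:EM} with $N=1$ gives $|Z(s_0)-1|\le|s_0-1|\le0.501$. If $|t|>1/2$, then
\[
|1-1/s_0|\ge\frac{|t|}{|s_0|}\ge0.43,\qquad |\zeta(s_0)|\ge\frac1{\zeta(1+\delta/4)}\ge\frac{\delta}{4.1}.
\]
The claim holds in either case.

The function $g=\log(C/|Z|)$ is positive and harmonic on the open disc of radius $1$ centered at $2-\delta+it$. The points $s=\sigma+it$ and $s_0$ lie on the same radius of that disc. Their distances to the boundary are $d=\sigma-1+\delta\in[\delta/2,\delta]$ and $d_0=5\delta/4$, respectively. By Harnack's inequality, in its conformally invariant form,
\[
g(s)\le\frac{d_0(2-d)}{d(2-d_0)}\,g(s_0)\le\frac52\cdot\frac{2-\delta/2}{2-5\delta/4}\,g(s_0)\le2.6\log\frac{10C}{\delta}.
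\]
Therefore $1/|Z(s)|\le C^{1.6}(10/\delta)^{2.6}=G(T,\delta)$.
\end{proof}

\end{document}
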